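\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cN}{\mathcal{N}}

\title[Weak approximation in adjoint groups]{An elementary counterexample to weak approximation in adjoint groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas recently showed that an adjoint group can fail weak approximation with respect to a single discrete valuation. The known proofs go through Merkurjev's work on $R$-equivalence. We give a short direct proof. For every global field $F$ of characteristic different from $2$ and every odd $n\geq 3$, we write down an adjoint group $G$ of type $D_n$ over $F(t)$ such that $G(F(t))$ is not dense in $G(F((t)))$.
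\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $S$ a finite set of inequivalent discrete valuations of $K$, with completions $K_v$. A $K$-variety $X$ \emph{has weak approximation with respect to $S$} if $X(K)$ is dense in $\prod_{v\in S}X(K_v)$. Smooth rational varieties have this property, and so do adjoint semisimple groups over global fields. Platonov conjectured that adjoint groups are rational, and hence have weak approximation, over any field (see \cite[Chapter 7]{PR}). Merkurjev \cite{Mer} refuted the conjecture by computing the group $G(K)/R$ of $R$-equivalence classes for classical adjoint groups $G$. His examples lead to a failure of weak approximation for two valuations.

The case of one valuation was settled by Biswas \cite{Bis}. For each global field $F$ of characteristic different from $2$ containing $\sqrt{-1}$, and each odd $n\geq 3$, that paper produces a counterexample of type $D_n$ over an extension $K$ of $F$, with the bound $3n+4$ for the transcendence degree. The proof combines Merkurjev's construction of an extension $E$ with $G(E)/R\neq 1$, a theorem of Kulshrestha and Parimala giving $G(F)/R=1$, homotopy invariance and specialization for $R$-equivalence, and the openness of $R$-equivalence classes. Becher and Rasson \cite{BR} refined Merkurjev's construction and obtained counterexamples over rational function fields in three variables. Their proof also relies on these results about $R$-equivalence.

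Here we prove Biswas's theorem without $R$-equivalence (Theorem \ref{main} and Example \ref{example}). We obtain the same types $D_n$, for every global field $F$ of characteristic different from $2$, and our field is $K=F(t)$ with its $t$-adic valuation. The only tools are three textbook facts recalled in \S 1 and unique factorization in $F[t]$. The groups in \cite{Bis} and \cite{BR} come from $F$ by base change. Ours depend on $t$, and this freedom is what shortens the argument.

We take a quaternion division algebra $(a,b)_F$ with $b$ a sum of two squares. For $n=3$, our group consists of the proper projective similitudes of the skew-hermitian form
\[
\langle\, j+ti,\ i,\ ti\,\rangle .
\]
We show that if $\lambda\in F(t)^\times$ is the multiplier of a proper similitude, then the lowest coefficient of its Laurent expansion is a norm from $F(\sqrt a)$ (Proposition \ref{lowest}). Over $F((t))$, a diagonal matrix gives a proper similitude with multiplier $b$, which is not such a norm (Lemma \ref{local}). This similitude therefore cannot be approximated.

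Two ingredients have earlier sources. The description of multipliers in Proposition \ref{shape} is essentially part of \cite[Proposition 9]{Mer}, as restated in \cite[\S 3]{AB}; we prove what we need directly. The local similitude, together with the hypothesis on sums of two squares, is a variant of the non-$R$-trivial similitudes of Preeti and Soman \cite[Example 6.1]{PS} and of Archita and Becher \cite[\S 3]{AB}. The new point is the entry $j+ti$. It is close to $j$ at $t=0$, which makes the local similitude possible. It is close to a multiple of $i$ at $t=\infty$, which rules out a global one nearby.

\section{Constructing the groups}

In this section we define the groups and find the shape of their multipliers. Fix a field $F$ with $\operatorname{char}F\neq 2$ and a quaternion division algebra $Q=(a,b)_F$, with generators $i,j$ satisfying $i^2=a$, $j^2=b$ and $ij=-ji$. Let $q\mapsto\bar q$ be its canonical involution. Put $K=F(t)$, and let $v$ be the $t$-adic valuation, so that $K_v=F((t))$. As $K/F$ is purely transcendental, $Q_K$ is a division algebra. For $z$ in its subfield $K(i)$ we write $Nz=z\bar z$.

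Fix an odd integer $n\geq 3$. Set $u=j+ti$, so that $u^2=at^2+b$, and let
\[
H=\diag(u,\ i,\ ti,\ i,-i,\ \dots,\ i,-i)\in A=M_n(Q_K),
\]
where the pair $i,-i$ occurs $(n-3)/2$ times. This is the Gram matrix of a nondegenerate skew-hermitian form $h$ over $Q_K$. Its adjoint involution $\sigma(g)=H^{-1}\bar g^{\mathsf T}H$ is an orthogonal involution of $A$.

Let $E$ be an extension of $K$. A \emph{similitude over $E$} is an element $g\in A_E$ such that $\bar g^{\mathsf T}Hg=\mu(g)H$ for some $\mu(g)\in E^\times$, called the \emph{multiplier}. It is \emph{proper} if $\Nrd(g)=\mu(g)^n$. The $K$-group
\[
G_n=\mathbf{PSim}_+(A,\sigma)\subset\mathbf{PGL}_1(A)
\]
is absolutely simple and adjoint of type $D_n$, and $G_n(E)$ is the group of proper similitudes over $E$ modulo $E^\times$ \cite[\S\S 12, 23, 26]{KMRT}.

We will use the following facts, valid in characteristic different from $2$.
\begin{enumerate}
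\item[(a)] For a field $L$ and $c,e\in L^\times$, the algebra $(c,e)_L$ is split if and only if the quadratic form $\langle 1,-c,-e,ce\rangle$ is isotropic, if and only if $e=x^2-cy^2$ for some $x,y\in L$ \cite[Theorem III.2.7]{Lam}.
\item[(b)] (Witt cancellation.) For nondegenerate skew-hermitian forms over a division algebra, $h_0\perp h_1\simeq h_0\perp h_2$ implies $h_1\simeq h_2$ \cite[Chapter 7, \S 9]{Sch}.
\item[(c)] (Dieudonn\'e, Merkurjev--Tignol.) Let $\sigma$ be an orthogonal involution on a central simple $K$-algebra of degree $2n$. Let $d=(-1)^n\Nrd(w)$, where $w$ is invertible and $\sigma(w)=-w$; thus $d$ represents the discriminant of $\sigma$. Then $(d,\mu(g))_K$ is split for every proper similitude $g$ \cite[(7.2), Theorem 13.38]{KMRT}.
\end{enumerate}

\begin{proposition}\label{shape}
Let $\lambda$ be the multiplier of a proper similitude over $K$. Then:
\begin{enumerate}
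\item[(i)] $\lambda=x^2-(at^2+b)y^2$ for some $x,y\in K$;
\item[(ii)] $\lambda=Nz_0-bNz_1$ for some $z_0,z_1\in K(i)$;
\item[(iii)] $\lambda=(N\alpha+tN\beta)(N\gamma+btN\delta)$ for some $\alpha,\beta,\gamma,\delta\in K(i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\sigma(H)=-H$ and $(-1)^n\Nrd(H)=(at^2+b)\,a^{n-1}t^2$. Since $n$ is odd, (c) and (a) give (i). Put $z=x+yu$, so that $\lambda=\bar zz$. Writing $z=z_0+jz_1$ with $z_0,z_1\in K(i)$ gives (ii).

Since $z$ commutes with $u$, we have $\bar zuz=\lambda u$, so $\langle\lambda u\rangle\simeq\langle u\rangle$. Also $\langle\lambda i,-\lambda i\rangle\simeq\langle i,-i\rangle$, both forms being hyperbolic. Cancelling these summands from $\lambda h\simeq h$ by (b) leaves $\langle\lambda i,\lambda ti\rangle\simeq\langle i,ti\rangle$. Hence
\[
\lambda i=\bar XiX+t\,\bar YiY\qquad\text{for some }X,Y\in Q_K.
\]
Write $X=x_0+jx_1$ and $Y=y_0+jy_1$ with $x_0,x_1,y_0,y_1\in K(i)$. The rule $wj=j\bar w$ for $w\in K(i)$ gives
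\[
\bar XiX=(\bar x_0-jx_1)\,i\,(x_0+jx_1)=i\,(Nx_0+bNx_1)-2ji\,x_0x_1,
\]
and likewise for $Y$. Comparing components in $Q_K=K(i)\oplus jK(i)$, we get
\[
\lambda=Nx_0+bNx_1+tNy_0+btNy_1,\qquad x_0x_1+ty_0y_1=0.
\]
The second equation says that the matrix
$\left(\begin{smallmatrix}x_0&y_1\\ y_0&-x_1/t\end{smallmatrix}\right)$
over the field $K(i)$ is singular, so it is a column times a row. That is,
\[
x_0=\alpha\gamma,\qquad y_1=\alpha\delta,\qquad y_0=\beta\gamma,\qquad x_1=-t\beta\delta
\]
for some $\alpha,\beta,\gamma,\delta\in K(i)$. Substituting in the first equation gives (iii).
\end{proof}

\section{A constraint on multipliers over $F(t)$}

For an extension $L$ of $F$, let $\cN(L)$ be the group of nonzero elements of the form $x^2-ay^2$ with $x,y\in L$. It contains $L^{\times2}$. Since $Q$ is a division algebra, $a$ is not a square in $F$, and $b\notin\cN(F)$ by (a).

For $f\in K_v^\times$, let $\ell(f)\in F^\times$ be the lowest nonzero coefficient of the Laurent series $f$. The map $\ell$ is a locally constant homomorphism. Our goal in this section is to compute it on multipliers modulo $\cN(F)$. We first record a standard reduction argument.

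\begin{lemma}\label{reduce}
Let $p\in F[t]$ be irreducible, and let $\theta$ be the class of $t$ in $L=F[t]/(p)$. Let $c\in F[t]$ be prime to $p$. If $N\alpha-cN\beta$ is nonzero and has odd $p$-adic valuation for some $\alpha,\beta\in K(i)$, then $c(\theta)\in\cN(L)$.
\end{lemma}

\begin{proof}
The element $N\alpha-cN\beta$ is a value of the form $\langle1,-a,-c,ac\rangle$ over $K$. Scale the four coordinates by a power of $p$ so that all are $p$-integral and one is a unit. The value is then $p$-integral of odd valuation, so it vanishes modulo $p$. Thus $\langle1,-a,-c(\theta),ac(\theta)\rangle$ is isotropic over $L$, and (a) applies.
\end{proof}

\begin{proposition}\label{lowest}
If $\lambda$ is the multiplier of a proper similitude over $K$, then $\ell(\lambda)\in\cN(F)$.
\end{proposition}

\begin{proof}
Factor $\lambda=e\,t^m\prod_p p^{m_p}$, where $e\in F^\times$ and $p$ runs over the monic irreducible polynomials other than $t$. Then
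\[
\ell(\lambda)=e\prod_p p(0)^{m_p}.
\]
It suffices to show that $\cN(F)$ contains $e$, and contains $p(0)$ whenever $m_p$ is odd.

After clearing a monic common denominator in Proposition \ref{shape}(i), we see that $e$ is the leading coefficient of $x^2-a(ty)^2-by^2$ for some $x,y\in F[t]$, not both zero. Let $k$ be the larger of the degrees of $x$ and $ty$, and let $\xi,\eta$ be their coefficients of $t^k$. As $a$ is not a square, $\xi^2-a\eta^2\neq0$. Hence $e=\xi^2-a\eta^2\in\cN(F)$.

Now let $m_p$ be odd, and let $\theta$ be the class of $t$ in $L=F[t]/(p)$. Lemma \ref{reduce} and Proposition \ref{shape}(ii) give $b\in\cN(L)$. One of the two factors in Proposition \ref{shape}(iii) has odd $p$-adic valuation, so the same lemma shows that $-\theta$ or $-b\theta$ lies in $\cN(L)$. In either case $-\theta\in\cN(L)$. Thus $-\theta$ is the norm of a unit $\omega$ of $L\otimes_FF(i)$. By transitivity of norms,
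\[
p(0)=N_{L/F}(-\theta)=N_{F(i)/F}\bigl(N_{L\otimes F(i)/F(i)}(\omega)\bigr)\in\cN(F).\qedhere
\]
\end{proof}

\begin{remark}
This proof is the reciprocity law on $\mathbb P^1_F$ for the symbol $(\lambda,a,-t)\in H^3(K,\mathbb Z/2)$, carried out by hand: the residues away from $t=0$ vanish, so the residue at $t=0$ vanishes too. The use of such reciprocity laws to obstruct weak approximation goes back to Colliot-Th\'el\`ene; see \cite[\S 4]{HSS}. For cohomological invariants of similitudes, see \cite{BMT}.
\end{remark}

\section{Failure of weak approximation at $t=0$}

It remains to find a similitude over $K_v$ that violates this constraint.

\begin{lemma}\label{local}
If $b$ is a sum of two squares in $F$, then there is a proper similitude over $K_v$ with multiplier $b$.
\end{lemma}

\begin{proof}
Write $b=r^2+s^2$ with $r,s\in F$. Here $r\neq0$, since $b$ is not a square. The series $1+at^2/b$ has a square root in $F[[t]]$. Put
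\[
w=\frac{u}{\sqrt{1+at^2/b}},\qquad z=\frac{b+sw}{r},\qquad g=\diag(z,j,\dots,j).
\]
Then $w$ is a pure quaternion with $w^2=b$, so $\bar zz=(b^2-s^2b)/r^2=b$. As $z$ commutes with $u$, we get $\bar zuz=bu$. The other diagonal entries of $H$ are scalar multiples of $i$, and $\bar\jmath\,i\,j=bi$. Hence $\bar g^{\mathsf T}Hg=bH$. Finally $\Nrd(g)=b(-b)^{n-1}=b^n$, so $g$ is proper.
\end{proof}

\begin{theorem}\label{main}
Let $F$ be a field of characteristic different from $2$ that has a quaternion division algebra $(a,b)_F$ with $b$ a sum of two squares. Every global field of characteristic different from $2$ is such a field. Let $v$ be the $t$-adic valuation of $K=F(t)$. Then for every odd $n\geq3$, the adjoint $K$-group $G_n$ of type $D_n$ fails weak approximation with respect to $\{v\}$: the subgroup $G_n(K)$ is not dense in $G_n(K_v)$.
\end{theorem}

\begin{proof}
Let $g$ be as in Lemma \ref{local}. Suppose that its class in $G_n(K_v)$ is the limit of the classes of proper similitudes $g_m$ over $K$. These classes then converge in the projective space of $A_{K_v}$. Choose a $K$-linear coordinate on $A$ that is nonzero at $g$, and hence at $g_m$ for large $m$. Rescale $g$ by an element of $K_v^\times$, and these $g_m$ by elements of $K^\times$, so that this coordinate equals $1$. Now $g_m\to g$ in $A_{K_v}$, so $\mu(g_m)\to\mu(g)\in bK_v^{\times2}$. For large $m$ it follows that
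\[
\ell(\mu(g_m))=\ell(\mu(g))\in bF^{\times2}.
\]
Proposition \ref{lowest} then gives $b\in\cN(F)$, a contradiction.

Finally, let $F$ be a global field of characteristic different from $2$. Choose a finite place whose residue field has odd order, and let $a\in F$ be a uniformizer there. Every element of a finite field is a sum of two squares, so a nonsquare of the residue field lifts to a unit $b=r^2+s^2$ with $r,s\in F$. The nonzero values of $x^2-by^2$ have even valuation at this place. So $a$ is not among them, and $(a,b)_F$ is a division algebra by (a).
\end{proof}

\begin{remark}
For any field $k$ of characteristic different from $2$, the theorem also applies to $F=k(x,y)$, with $a=y$ and $b=1+x^2$. In all cases it shows that $G_n$ is not rational, so it gives an elementary disproof of the rationality part of Platonov's conjecture as well.
\end{remark}

We end with the smallest case in explicit form.

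\begin{example}\label{example}
Let $F$ be $\mathbb Q$ or $\mathbb Q(\sqrt{-1})$, and let $Q=(2,5)_F$, the algebra used in the example of \cite{Bis}. It is a division algebra because $F$ embeds in $\mathbb Q_5$ and $2$ is not a square modulo $5$. Also $5=1^2+2^2$. Let $G_3$ be the group of proper projective similitudes of $\langle j+ti,\,i,\,ti\rangle$ over $F(t)$. Then the point of $G_3(F((t)))$ represented by
\[
\diag\Bigl(5+\frac{2(j+ti)}{\sqrt{1+2t^2/5}},\ j,\ j\Bigr)
\]
is not in the closure of $G_3(F(t))$.
\end{example}

\end{document}
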